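\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tw}{\tilde w}
\newcommand{\ts}{\tilde\sigma}

\title{Hyperpfaffian Identities and Zimin Words\\ in Signed Shuffle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formulas of de Bruijn and their hyperpfaffian extensions evaluate the
ordered integral of a determinant whose blocks of columns repeat with period
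one or two. We prove such a formula for every period $2^k$, the blocks being
arranged along a Zimin word, and we show that the list is now complete: for
any other arrangement, an $n$-fold integral is not even determined by the
integrals of dimension at most $n/2$. When the blocks have odd widths, in
particular when they are single columns, we find for every arrangement the
least dimension to which the integral can be reduced. This rests on a
description of the support of the free Lie superalgebra on odd generators.
\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet in which each letter $a$ has an integer
\emph{width} $\ell(a)\ge1$. The width $\ell(w)$ of a word is the sum of the
widths of its letters, and its length is written $|w|$. Letters are called
even or odd according to their width. The \emph{signed shuffle product} on
$\R\ang A$ has the empty word as unit, and satisfies
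\begin{equation}\label{shuffle}
xu\sh yv=x(u\sh yv)+(-1)^{\ell(y)\ell(xu)}\,y(xu\sh v)
\qquad(x,y\in A,\ u,v\in A^*).
\end{equation}

This product governs ordered integrals of determinants. Let
$\Phi=(\Phi_a)_{a\in A}$, where $\Phi_a$ is an $N\times\ell(a)$ matrix of
piecewise continuous functions on $[0,1]$. To a word $w=w_1\cdots w_n$ of
width $N$ corresponds the integral
\begin{equation}\label{Iw}
I_w=\int_{0<t_1<\cdots<t_n<1}
\det\bigl(\Phi_{w_1}(t_1)|\cdots|\Phi_{w_n}(t_n)\bigr)\,dt_1\cdots dt_n .
\end{equation}
Regard columns as linear forms in anticommuting variables
$\eta_1,\dots,\eta_N$, let $\omega_a(t)$ be the product of the columns of
$\Phi_a(t)$, and put, for any word $v$,
\[
\ang v=\int_{0<t_1<\cdots<t_m<1}
\omega_{v_1}(t_1)\cdots\omega_{v_m}(t_m)\,dt_1\cdots dt_m\qquad(m=|v|).
\]
Then $\ang w=I_w\,\eta_1\cdots\eta_N$, and Chen's lemma \cite{Ch} takes the
form
\begin{equation}\label{Chen}
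\ang u\ang v=\ang{u\sh v}.
\end{equation}

Let $u$ be a word of even width $K$, let $N=mK$, and write
$\ang u=\sum Q_{i_1\cdots i_K}\eta_{i_1}\cdots\eta_{i_K}$, the sum being over
$i_1<\cdots<i_K$. Thus $Q_{i_1\cdots i_K}$ is the integral $I_u$ formed with
the rows $i_1,\dots,i_K$. The hyperpfaffian \cite{Ba,LT} of $Q$ is defined by
$\ang u^m=m!\,\Pf^{[K]}(Q)\,\eta_1\cdots\eta_N$. Several known results have
the form
\begin{equation}\label{HP}
I_{u^m}=\Pf^{[K]}\bigl(Q_{i_1\cdots i_K}\bigr)_{1\le i_1,\dots,i_K\le mK}.
\end{equation}
The two formulas of de Bruijn \cite{dB} are the cases $u=aa$ with
$\ell(a)=1$ and $u=a$ with $\ell(a)=2$. Luque and Thibon \cite{LT} derived
them from shuffle identities, and proved (\ref{HP}) for $u=ab$ with
$\ell(a)=\ell(b)=1$ and for a letter of any even width. Blocks of odd width
were treated by Sinclair \cite{Si1} and by Wolff and Wells \cite{WW}, and
sums over the orderings of several kinds of blocks in \cite{Si2,WW}. In these
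works the entries are simple or double integrals.

We shall find all the words for which (\ref{HP}) holds. Let $k\ge0$, and let
$z_1,\dots,z_k,y$ be letters, not necessarily distinct, such that
\[
\ell(z_j)\equiv j,\qquad \ell(y)\equiv k\pmod 2 .
\]
The Zimin words \cite{Zi} are defined by $Z_j=Z_{j-1}z_jZ_{j-1}$, with $Z_0$
empty. We call \emph{admissible} the words $Z_ky$, that is
\[
y,\qquad z_1y,\qquad z_1z_2z_1y,\qquad z_1z_2z_1z_3z_1z_2z_1y,\qquad\dots
\]
and their cyclic shifts. Their length is $2^k$, and the cases recalled above
have $k\le1$.

\begin{theorem}\label{T1}
If $u$ is admissible, (\ref{HP}) holds for all $m$ and all $\Phi$.
Conversely, a nonempty word $u$ of even width which satisfies (\ref{HP}) for
one $m\ge2$ and all $\Phi$ is admissible.
\end{theorem}

One could still hope for formulas of a different shape. Let us call
\emph{integral of dimension $m$} any number
\[
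\int_{0<t_1<\cdots<t_m<1}F\bigl(\Phi(t_1),\dots,\Phi(t_m)\bigr)\,
dt_1\cdots dt_m ,
\]
where $F$ is an arbitrary continuous function. The \emph{order} $d(w)$ is the
least $d\ge1$ such that any two families $\Phi$ having the same integrals of
dimension at most $d$ have the same $I_w$. Clearly $d(w)\le|w|$.

\begin{theorem}\label{T2}
Let $w$ have length $n$. Then $d(w)$ is a period of $w$. If $p$ is a period
of $w$ and $d(w)\le n-p$, the doubly infinite word of period $p$ extending
$w$ is the repetition of an admissible word of length $d(w)$. In particular,
$d(w)\le n/2$ if and only if $w$ is a factor of a power of an admissible
word of length at most $n/2$.
\end{theorem}

So for any word $u$, either $d(u^m)$ is bounded, as a consequence of
Theorem~\ref{T1}, or $d(u^m)>(m-1)|u|$ for all $m$. Also, a word with
distinct letters has order $n$. Hence the reduction to simple and double
integrals stated for unrelated blocks in the preprint \cite[\S3.1]{WW} needs
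an additional hypothesis.

For odd widths, which include the classical case of one column for each
variable, we obtain the order of every word. A word is \emph{alternating} if
the same odd letter occupies all its odd positions, or all its even
positions. It is \emph{split} if it can be written
\begin{equation}\label{split}
(ax_1)\cdots(ax_i)(x_{i+1}a)\cdots(x_sa),\qquad 0\le i\le s,
\end{equation}
where $a,x_1,\dots,x_s$ are letters, not necessarily distinct.

\begin{theorem}\label{T3}
Suppose that all letters are odd, and let $w$ have length $n\ge2$.
\begin{enumerate}
\item[(i)] Let $w$ be alternating, and let $v$ be the word, of length $r$,
read in the remaining positions. Then $d(w)=2$ if $v$ is a power of a letter,
$d(w)=2r-2$ if $v$ is any other palindrome of even length, and
$d(w)=\min(n,2r)$ otherwise.
\item[(ii)] Let $w$ be not alternating. Then $d(w)=n-1$ if $w$ is a
palindrome with $n\equiv0,3\pmod4$, or a word (\ref{split}) in which
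$x_1\cdots x_s$ is a power of a letter or a palindrome of even length. In all
other cases $d(w)=n$.
\end{enumerate}
\end{theorem}

\section{The free Lie superalgebra}

\subsection{Null words}

Let $L=\bigoplus_{n\ge1}L_n$ be the free Lie superalgebra, generated in
$\R\ang A$ by the letters under the bracket
$[P,Q]=PQ-(-1)^{\ell(P)\ell(Q)}QP$, and graded by length. We use the scalar
product for which the words are orthonormal. We write $P\equiv Q$ when $P-Q$
is orthogonal to $L$, and $\ov P$ for the class of $P$. The space of classes
is graded by content, that is, by the number of occurrences of each letter.
A nonempty word $w$ is \emph{null} if $w\equiv0$.

We recall some standard facts \cite{MM,Ree}. The algebra $\R\ang A$ is the
enveloping algebra of $L$, and $\sh$ is dual to its coproduct. In
characteristic zero, a Lie superalgebra is the set of primitive elements of
its enveloping algebra. Hence a polynomial without constant term is
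$\equiv0$ if and only if it is a linear combination of \emph{proper
shuffles} $u\sh v$, with $u,v$ nonempty.

The space $L_n$, $n\ge2$, is spanned by the brackets $[P,z]$ with
$P\in L_{n-1}$ and $z\in A$, and
\begin{equation}\label{rec}
([P,z],w)=\delta_{z,w_n}(P,w_1\cdots w_{n-1})
-(-1)^{\ell(P)\ell(z)}\delta_{z,w_1}(P,w_2\cdots w_n).
\end{equation}
In particular, if all the factors of some given length of a word are null, so
are all its longer factors. The mirror image $w\mapsto\tw$ sends $[P,Q]$ to
$[\tilde Q,\tilde P]$, so that it preserves $L$. By induction on $n=|w|$,
\begin{equation}\label{mirror}
\tw\equiv(-1)^{n-1}w\ \text{ if all letters are even},\qquad
\tw\equiv(-1)^{\binom{n-1}2}w\ \text{ if all are odd}.
\end{equation}

When all letters are even, $L$ is the ordinary free Lie algebra. For this
case we shall need the theorems of Duchamp and Thibon \cite{DT} and of Michos
\cite[Theorem 1.5]{Mi}:
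\begin{itemize}
\item[(DT)] \emph{The null words are the powers $a^n$ of a letter, $n\ge2$,
and the palindromes of even length.}
\item[(M)] \emph{Let $u,v$ be non-null words of length $n$. Then $u\equiv v$
if and only if $u=v$, or $n$ is odd and $u=\tilde v$; and $u\equiv-v$ if and
only if $n$ is even and $u=\tilde v$.}
\end{itemize}
They will not be used in the proofs of Theorems \ref{T1} and \ref{T2}.

\subsection{The order of an iterated integral}

\begin{proposition}\label{order}
The order $d(w)$ is the greatest length of a non-null factor of $w$.
Moreover, $I_w$ is a polynomial in the coefficients of the $\ang v$ with
$|v|\le d(w)$.
\end{proposition}

\begin{proof}
Suppose that all factors of $w$ of length $>d$ are null. Then $w$ is
orthogonal to the two-sided ideal $\mathcal K$ generated by $L_{>d}$. Now
$\mathcal K^\perp$ is a subalgebra for $\sh$, being the graded dual of the
enveloping algebra of $L/L_{>d}$. Its space of indecomposables is dual to the
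space $L/L_{>d}$ of primitive elements, so it is generated in degrees $\le d$.
Hence $w$ is a shuffle polynomial in words of length $\le d$. By
(\ref{Chen}), $I_w$ is a polynomial in the coefficients of the corresponding
$\ang v$, and $d(w)\le d$.

Conversely, put $d=d(w)$ and $n=|w|$. We must show that the factors of
length $>d$ are null. Let $C$ be the set of pairs $\gamma=(a,J)$, where
$a\in A$ and $J\subset\{1,\dots,N\}$ has $\ell(a)$ elements. Let
$\Phi^\gamma$ be the family of constant matrices in which $\Phi_a$ consists
of the unit columns indexed by $J$ and the other matrices vanish. A word
$U=\gamma_1\cdots\gamma_M$ defines a step function, equal to
$\Phi^{\gamma_j}$ on the $j$th of $M$ equal subintervals of $[0,1]$. Let $T$
be the quotient of $\R\ang C$ by the words of length $>n$, and let
$E(U)=e^{\gamma_1}\cdots e^{\gamma_M}\in T$. The coefficient of
$\beta_1\cdots\beta_m$ in $E(U)$ is $M^m$ times the volume of the set of
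$t_1<\cdots<t_m$ at which the step function takes the values
$\Phi^{\beta_1},\dots,\Phi^{\beta_m}$. In particular
$I_w=M^{-n}f(E(U))$, where $f(X)$ is the coefficient of
$\eta_1\cdots\eta_N\otimes w$ in the image of $X$ under
\[
\theta:\ (a_1,J_1)\cdots(a_m,J_m)\longmapsto
\eta_{J_1}\cdots\eta_{J_m}\otimes a_1\cdots a_m ,
\]
and $\eta_J$ is the increasing product of the $\eta_j$, $j\in J$.

If $E(U)$ and $E(U')$ agree up to degree $d$, then $|U|=|U'|$ and the two
step functions have the same integrals of dimension $\le d$. So $f$ vanishes
on the span $\mathcal J$ of these differences $E(U)-E(U')$. The $E(V)$ span
$T$, since they span a subalgebra containing all the $e^\gamma$. Therefore
$\mathcal J$ is a two-sided ideal.

Let $\mathfrak g\subset T$ be the ordinary Lie algebra generated by $C$. We
claim that $\mathfrak g_k$ is spanned by those $P\in\mathfrak g_k$ for which
some difference $E(U)-E(U')$ equals $P$ plus terms of higher degree. This is
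clear for $k=1$. For the inductive step we borrow the words of Mal'cev
\cite{Ma}. If $D=E(U)-E(U')=P+\cdots$, then
\[
E(UVU')-E(U'VU)=D\,E(VU')-E(U'V)\,D=[P,S]+\cdots,
\]
where $S$ is the sum of the letters of $VU'$. Taking $V=\gamma$, then $V$
empty, and subtracting, we obtain $[P,\gamma]$. This proves the claim. For
such a $P$ of degree $k>d$, the Hausdorff formula gives
$E(U')^{-1}E(U)=e^{P+R}$ with $R\in\mathfrak g_{>k}$. Hence $e^{P+R}-1$, and
therefore $P+R$, belongs to $\mathcal J$. By descending induction on $k$,
$\mathfrak g_{>d}\subset\mathcal J$.

Now let $w=uvu'$ with $|v|>d$, and let $P=[\cdots[x_1,x_2],\dots,x_m]\in L$,
where $x_1\cdots x_m$ is a rearrangement of $v$. Lift the letters of
$ux_1\cdots x_mu'$ to elements of $C$ with disjoint sets $J$. Denote by
$\hat u,\hat u'$ the lifts of $u,u'$, and by $\hat P\in\mathfrak g$ the
ordinary bracket of the lifts of the $x_j$. The commutation rule of the
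$\eta_J$ gives
$\theta(\hat u\hat P\hat u')=\pm\eta_1\cdots\eta_N\otimes uPu'$. Thus
$(P,v)=\pm f(\hat u\hat P\hat u')=0$, and $v$ is null.
\end{proof}

\section{Hyperpfaffians in signed shuffle algebras}

\subsection{Insertion of an odd letter}

Fix an odd letter $a$, and let $\dot A=\{\dot x:x\in A\}$ be a copy of $A$
with widths $\ell(\dot x)=\ell(x)+\ell(a)$. For $v=\dot x_1\cdots\dot x_r$,
put
\[
\varphi(v)=ax_1ax_2\cdots ax_r,\qquad
\psi(v)=x_1ax_2a\cdots x_ra,\qquad
\chi(v)=x_1ax_2\cdots ax_r .
\]
The next lemma is an algebraic form of integration over alternate variables
\cite{Me}. The cancellation on which it rests is of the kind used in
\cite{LT} for $u=ab$. What matters here is that it can be iterated.

\begin{lemma}\label{morph}
The linear maps $\varphi$ and $\psi$ are homomorphisms for $\sh$, and
$\varphi(v)a=\varphi(v)\sh a$.
\end{lemma}

\begin{proof}
For letters $x,y$ and words $U,V$, we apply (\ref{shuffle}) twice to
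$axU\sh ayV$. The term $aa(xU\sh yV)$ appears with the two opposite signs
$(-1)^{\ell(xU)}$ and $(-1)^{\ell(axU)}$, and there remains
\[
axU\sh ayV=ax(U\sh ayV)+(-1)^{\ell(ay)\ell(axU)}\,ay(axU\sh V).
\]
This is the recursion (\ref{shuffle}) for $\dot A$, so $\varphi$ is a
homomorphism. The same cancellation gives $axU\sh a=ax(U\sh a)$, whence the
last assertion. The mirror image is an anti-automorphism for $\sh$ and
conjugates $\varphi$ into $\psi$.
\end{proof}

We have $Z_k(z_1,\dots,z_k)y=\varphi(Z_{k-1}(\dot z_2,\dots,\dot z_k)\dot y)$
with $a=z_1$, and the parity conditions on the two sides correspond. The
cyclic shifts of $\varphi(v)$ are the images under $\varphi$ and $\psi$ of
those of $v$. So the admissible words of length $2^k$, $k\ge1$, are exactly
the words $\varphi(v)$ and $\psi(v)$, where $a$ is odd and $v$ is admissible
of length $2^{k-1}$ over $\dot A$. An even letter satisfies
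$y^{\sh m}=m!\,y^m$. By Lemma~\ref{morph} and induction on $k$, every
admissible word therefore satisfies
\begin{equation}\label{divided}
u^m=\frac1{m!}\,u^{\sh m}.
\end{equation}
If $u=Z_ky$ and $v$ is a prefix of $Z_k$, the same induction gives
\begin{equation}\label{bordered}
u^mv=\frac1{m!}\,u^{\sh m}\sh v ,
\end{equation}
since $v$ has the form $\varphi(v')$ or $\varphi(v')a$.

\begin{lemma}\label{contract}
Let $v$ be a nonempty word over $\dot A$. The word $\varphi(v)a$ is null, and
each of $\varphi(v)$, $\psi(v)$, $\chi(v)$ is null if and only if $v$ is. If
$w$ is any of these four words, then
\begin{equation}\label{halve}
d(w)=\min\bigl(|w|,\,2d(v)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{morph}, $\varphi(v)a$ is null, and so is $\varphi(v)$ when $v$
is null. The substitution $\dot x\mapsto[a,x]$ for $x\ne a$,
$\dot a\mapsto aa=\frac12[a,a]$, sends a Lie element $P$ over $\dot A$ to an
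element of $L$ in which $\varphi(v)$ has coefficient $(P,v)$. So $v$ is null
when $\varphi(v)$ is. The case of $\psi$ follows by mirror image. If
$|v|\ge2$, the word $\varphi(v)$ deprived of its last letter is null, so
(\ref{rec}) shows that $\varphi(v)=a\chi(v)$ is null if and only if $\chi(v)$
is. If $|v|=1$, neither $v$ nor $\chi(v)$ is null.

Apart from $a$, the non-null factors of $w$ are thus of the form
$\varphi(v')$, $\psi(v')$, $\chi(v')$, with $v'$ a non-null factor of $v$.
The factor $\chi(v')$ extends in $w$ to one of the other two, unless it is
$w$ itself. Proposition~\ref{order} gives (\ref{halve}).
\end{proof}

The words $w$ of the lemma include all alternating words of length $\ge2$.
We say that $v$ is a \emph{contraction} of $w$, and we use the same term for
infinite alternating words.

\subsection{Applications to iterated integrals}

By Chen's lemma, (\ref{divided}) becomes $\ang{u^m}=\ang u^m/m!$, which is
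(\ref{HP}). This proves the first half of Theorem~\ref{T1}. In the same way,
(\ref{bordered}) gives $\ang{u^mv}=\ang u^m\ang v/m!$, which extends de
Bruijn's formula for determinants of odd order.

{\footnotesize
\begin{example}
Take for the columns of $\Phi_a(t)$ the vectors
$\frac1{j!}\frac{d^j}{dt^j}(1,t,\dots,t^{N-1})$, $0\le j<\ell(a)$, and
multiply the first one by a weight $\mu_a(t)$. By the confluent Vandermonde
formula, as in \cite{Si1,Si2},
\[
I_w=\int_{0<t_1<\cdots<t_n<1}\ \prod_{i<j}(t_j-t_i)^{\ell(w_i)\ell(w_j)}
\prod_i\mu_{w_i}(t_i)\,dt_i
\]
is the partition function of a log-gas whose charges stand in a prescribed
order. For $4m$ particles of charges $1,2,1,2,\dots$, it is a hyperpfaffian
$\Pf^{[6]}$ of fourfold integrals. For $8m$ particles of charges
$1,2,1,3,1,2,1,3,\dots$, it is a hyperpfaffian $\Pf^{[14]}$ of eightfold
integrals.
\end{example}}

\subsection{The converse}

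\begin{lemma}\label{runs}
Let $w$ have length $n$ and order $d<n$. Then $d$ is a period of $w$. If
$d\ge2$, there is a letter $a$ with the following property: whenever
$w_1\cdots w_{n-d+1}$ has a factor $ba^tc$ with $t\ge0$ and letters
$b,c\ne a$, both $\ell(a)$ and $t$ are odd.
\end{lemma}

\begin{proof}
By Proposition~\ref{order}, there is a left-normed bracket $R\in L_d$ such
that the numbers $r_i=(R,w_{i+1}\cdots w_{i+d})$, $0\le i\le n-d$, are not
all zero. The factors of length $d+1$ being null, (\ref{rec}) gives
\[
\delta_{z,w_{i+d}}\,r_{i-1}=(-1)^{\ell(R)\ell(z)}\delta_{z,w_i}\,r_i
\qquad(z\in A,\ 1\le i\le n-d).
\]
If one of $r_{i-1},r_i$ is nonzero, it follows that
\begin{equation}\label{shift}
w_{i+d}=w_i,\qquad r_i=(-1)^{\ell(R)\ell(w_i)}r_{i-1}.
\end{equation}
So no $r_i$ vanishes, (\ref{shift}) holds for all $i$, and $d$ is a period.

If $d\ge2$, write $R=[P,a]$, and put $\epsilon=(-1)^{\ell(P)\ell(a)}$ and
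$p_i=\delta_{a,w_i}(P,w_{i+1}\cdots w_{i+d-1})$ for $1\le i\le n-d+1$. By
(\ref{rec}) and periodicity,
\[
r_i=p_i-\epsilon\,p_{i+1}\qquad(1\le i\le n-d).
\]
Let $w_j\cdots w_{j+t+1}=ba^tc$ be a factor as in the statement. Then
$p_j=p_{j+t+1}=0$, so that the sum $\sum_{h=0}^t\epsilon^hr_{j+h}$ telescopes
to zero. As $(-1)^{\ell(R)\ell(a)}=\epsilon(-1)^{\ell(a)}$, by (\ref{shift})
this sum is also $r_j\sum_{h=0}^t(-1)^{h\ell(a)}$. Hence $\ell(a)$ and $t$
are odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is contained in the lemma, the case $d(w)=n$ being
trivial. Let $d=d(w)\le n-p$, and let $\mathbf x$ be the doubly infinite
extension of $w$ of period $p$. All its factors of length $d+1$ occur in $w$,
so the greatest length of its non-null factors is $d$.

We show by induction on $d$ that any doubly infinite word $\mathbf x$ with
this last property is the repetition of an admissible word of length $d$. By
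Lemma~\ref{runs}, it has period $d$. If $d=1$, it is the repetition of a
letter $y$ such that $yy$ is null, that is, of an even letter. If $d\ge2$,
apply the lemma to a factor of length $3d$. By periodicity, the letter $a$ so
obtained has the stated property in the whole of $\mathbf x$. If some other
letter occurs, then $a$ is odd, and the positions of the other letters all
have the same parity. If no other letter occurs, $a$ is odd because $aa$ is
not null. In both cases $\mathbf x$ is alternating. By Lemma~\ref{contract},
the longest non-null factors of its contraction have length $d/2$. The
contraction is thus the repetition of an admissible word $v$ of length $d/2$,
and $\mathbf x$ is the repetition of $\varphi(v)$.

If $d(w)\le n/2$, we can take $p=d(w)$. Conversely, if $w$ is a factor of
$u^m$ with $u$ admissible, then $d(w)\le d(u^m)\le|u|$ by
Proposition~\ref{order} and (\ref{HP}).
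\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Suppose that (\ref{HP}) holds for some $m\ge2$. Then $d=d(u^m)\le|u|$, and
Theorem~\ref{T2} with $p=|u|$ shows that the prefix $v$ of length $d$ of $u$
is admissible. Since $u^m$ has the periods $d$ and $|u|$, both $uv$ and $vu$
are prefixes of it. So $uv=vu$, and $u,v$ are powers of the same primitive
word. The length of $Z_ky$ is a power of $2$, so this word is either
primitive or the square of $Z_{k-1}z_k$, which has odd width and is therefore
primitive. As $u$ has even width, $u=v^j$ for some $j$. By (\ref{divided}),
\[
\frac{\ang u^m}{m!}=\frac{(jm)!}{(j!)^m\,m!}\,\ang{u^m}.
\]
The integral $I_{u^m}$ is not identically zero: use the step function given
by a lift of $u^m$ to $C$ with disjoint sets $J$. So the numerical factor
equals $1$, which forces $j=1$.
\end{proof}

{\footnotesize
\begin{example}
The word $Z_k$, $k\ge1$, has length $n=2^k-1$ and period $p=2^{k-1}$. By
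(\ref{halve}), its order is $2^{k-1}=n-p+1=(n+1)/2$. Its factors of length
$2^{k-1}$ have odd width, and are not admissible. Thus the bounds $n-p$ and
$n/2$ in Theorem~\ref{T2} are sharp.
\end{example}}

For patterns which are not assumed periodic, we obtain the following
alternative.

\begin{corollary}
Let $d_n$ be the order of the prefix of length $n$ of an infinite word
$\mathbf x$. At least one of the following holds:
\begin{enumerate}
\item[(i)] $\mathbf x=uuu\cdots$ with $u$ admissible, and $d_n$ is bounded;
\item[(ii)] $n-d_n$ is bounded;
\item[(iii)] $\mathbf x$ can be contracted indefinitely, and $d_n>n/2$ for
all $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $n-d_n$ is unbounded and that $\mathbf x$ is not the repetition
of an even letter, so that $d_n\ge2$ for large $n$. As $A$ is finite, some
letter $a$ has the property of Lemma~\ref{runs} in the whole of $\mathbf x$.
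If $a$ were even, we would have $\mathbf x=a^jbaaa\cdots$ with $b\ne a$. But
$a^jba^h$ occurs in $(\operatorname{ad}a)^{j+h}b$, so that $d_n=n$ for large
$n$. Hence $a$ is odd and $\mathbf x$ is alternating. By (\ref{halve}),
$n-d_n$ is also unbounded for its contraction. Iterating, either we reach the
repetition of an even letter, and (i) holds, or the process never stops. In
the latter case, (\ref{halve}) gives $d_n>n/2$ by induction on $n$,
simultaneously for all the successive contractions.
\end{proof}

\section{Blocks of odd width}

In this section, all the letters of $A$ are odd. Theorem~\ref{T3} will follow
from an odd counterpart of the theorem of Duchamp and Thibon.

\begin{theorem}\label{support}
Over an alphabet of odd letters, the null words are:
\begin{enumerate}
\item[(a)] the words $ax_1ax_2\cdots ax_sa$, with $s\ge1$;
\item[(b)] the palindromes of length $\equiv0$ or $3\pmod4$;
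\item[(c)] the split words (\ref{split}) in which $s\ge2$ and $x_1\cdots x_s$
is a power of a letter or a palindrome of even length.
\end{enumerate}
\end{theorem}

The words (a) are null by Lemma~\ref{contract}, and the words (b) by
(\ref{mirror}). In a shuffle $U\sh a$, the insertions of $a$ just before and
just after a letter $a$ of $U$ cancel. Hence
\[
\varphi(u)\,x\,\psi(v)\sh a=\pm\,\varphi(u)\,(ax-xa)\,\psi(v),
\]
and the word (\ref{split}) is $\equiv\varphi(\dot x_1\cdots\dot x_s)$. The
letters of $\dot A$ being even, Lemma~\ref{contract} and (DT) show that
\emph{a split word is null if and only if it is of type} (c). It remains to
prove that there are no further null words.

\subsection{Invariants of a class}

Write $w_{\le m}=w_1\cdots w_m$ and $w_{>m}=w_{m+1}\cdots w_n$. Pairing $w$
with $[P,Q]$, where $P\in L_m$ and $Q\in L_{n-m}$, we see that
\[
\Delta_m(w)=\ov{w_{\le m}}\otimes\ov{w_{>m}}
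-(-1)^{m(n-m)}\,\ov{w_{>n-m}}\otimes\ov{w_{\le n-m}}\qquad(0<m<n)
\]
is a linear function of $\ov w$. If $w$ is null and $n=2s$, then by
(\ref{mirror}) the equation $\Delta_m(w)=0$ reads
\begin{equation}\label{cut}
\ov{w_{\le m}}\otimes\ov{\tw_{\le n-m}}
=(-1)^s\ \ov{\tw_{\le m}}\otimes\ov{w_{\le n-m}}.
\end{equation}

Let $B$ be the set of unordered pairs $\{x,y\}$ of letters, $x=y$ being
allowed. We regard $B$ as an alphabet of even letters. Put
\[
\pi_j=\{w_{2j-1},w_{2j}\},\qquad\sigma_j=\{w_{2j},w_{2j+1}\},
\]
and let $\pi(w)=\pi_1\pi_2\cdots$ and $\sigma(w)=\sigma_1\sigma_2\cdots$ be
the words formed by all these pairs. A word is determined by its first letter
together with $\pi(w)$ and $\sigma(w)$. The substitution $\rho$ which fixes
$A$ and sends $\{x,y\}$ to $xy+yx$ if $x\ne y$, and $\{x,x\}$ to $xx$, maps
Lie elements over $A\cup B$ into $L$.

If $|w|=2s$ and $P\in\R\ang B$, then $(\rho P,w)=(P,\pi(w))$. Hence
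$\ov{\pi(w)}$ is a linear function of $\ov w$. If $|w|=2s+1\ge3$ and
$x\in A$, put
\[
\Theta_x(w)=\sum_{j:\ w_{2j+1}=x}(-1)^j\,
(\pi_j\cdots\pi_1)\sh(\sigma_{j+1}\cdots\sigma_s)\ \in\R\ang B
\]
(compare \cite[\S3]{Mi}). Expanding the bracket, we find for
$\beta_1,\dots,\beta_s\in B$
\[
\bigl(\rho[\cdots[x,\beta_1],\dots,\beta_s],\,w\bigr)
=\bigl(\beta_1\cdots\beta_s,\,\Theta_x(w)\bigr).
\]
So $\Theta_x(w)$ is a linear function of $\ov w$. Discarding the proper
shuffles and using (\ref{mirror}), we see that the same is true of
\[
\Gamma(w)=w_1\otimes\ov{\sigma(w)}-w_{2s+1}\otimes\ov{\pi(w)}.
\]

\subsection{Words of odd length}\label{oddlength}

Let $w$ be null of length $2s+1$, and write $\pi=\pi(w)$, $\sigma=\sigma(w)$.
Since $\Gamma(w)=0$, these two words are both null or both non-null.

If they are non-null, then $w_1=w_{2s+1}$ and $\pi\equiv\sigma$. By (M),
either $\pi=\sigma$, which means that $w$ is of type (a), or $s$ is odd and
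$\pi=\ts$. In the latter case $w$ and $\tw$ have the same first letter and
the same words of pairs, so $w$ is of type (b).

If they are null, then $s\ge2$ and both are palindromes by (DT). Identify
letters with the basis vectors of $\Z^A$, and pairs with sums. The vectors
$o_j=w_{2j+1}$ satisfy $o_j-o_{j-1}=\sigma_j-\pi_j$, so that $o_j+o_{s-j}$
does not depend on $j$. If $s$ is even, $o_j+o_{s-j}=2o_{s/2}$, and all the
$o_j$ are equal. If $s$ is odd, $\pi$ and $\sigma$ are powers of letters.
Then the $o_j$ are basis vectors in an arithmetic progression of at least
three terms, and again they are equal. So $w$ is of type (a).

This proves Theorem~\ref{support} in odd length. Note that a null word of odd
length begins and ends with the same letter. We also obtain:
\begin{itemize}
\item[($*$)] \emph{If $|w|=n$ is even and both factors of length $n-1$ of $w$
are null, then $w$ is alternating.}
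\end{itemize}
Indeed, this is clear if one of them is of type (a), and if both are
palindromes, $w$ has period~$2$.

\subsection{Words of even length}

Suppose that $w$ is null, of length $n=2s$, and neither split nor of type
(b). The same then holds for $\tw$. We derive a contradiction in four steps.

\medskip\noindent\emph{Step 1: a common prefix of $w$ and $\tw$.}
If $w_1\ne w_n$, the equation $\Delta_1(w)=0$ and ($*$) show that $w$ is
alternating, hence split. So $w_1=w_n=a$. If $w=\tw$, then $s$ is odd and
(\ref{cut}) with $m=1$ shows that $w_{\le n-1}$ is null. Its length is
$\equiv1\pmod4$, so it is of type (a), and $w$ is split. So $w\ne\tw$.

The word $\pi=\pi(w)$ is null. By (DT) it is a palindrome, so that
$\pi(\tw)=\pi$, and it is a power of a letter if $s$ is odd. The word
$\sigma=\sigma(w)$ has length $s-1$, and $\sigma(\tw)=\ts$. Since
$w\neq\tw$, we have $\sigma\ne\ts$.

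Let $i\ge1$ be the least index such that $w_{2i+1}\ne a$ or
$\tw_{2i+1}\ne a$. It exists, as $w$ is not split. Exchanging $w$ and $\tw$
if necessary, we may assume that $o=w_{2i+1}\ne a$. Both words begin with the
same word $q=ae_1\cdots ae_i$. The prefix $qo$ is not null, since it has odd
length and its ends differ. Put $t=s-1-i$.

\medskip\noindent\emph{Step 2: the case $\tw_{2i+1}=o$.}
Here $w$ and $\tw$ agree in their first $2i+2$ letters, hence also in their
last $2i+2$ letters. In particular $w_{2t+1}=\tw_{2t+1}$. As $w\ne\tw$, we
have $2i+2<s$, so $t>2$. Equation (\ref{cut}) with $m=2i+1$ gives
$\tw_{\le2t+1}\equiv(-1)^sw_{\le2t+1}$. Apply $\Gamma$. The terms containing
$\ov{\pi_{\le t}}$ cancel if $s$ is even and vanish if $s$ is odd, whence
\[
\ts_{\le t}\equiv(-1)^s\sigma_{\le t}.
\]
The set $D=\{j:\sigma_j\ne\ts_j\}$ is nonempty. It is disjoint from $[1,i]$
and invariant under $j\mapsto s-j$, so $D\subset[i+1,t]$. In particular
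$\sigma_{\le t}\ne\ts_{\le t}$. By (M) and (DT), these two words are either
mirror images of each other, or both palindromes.

In the first case $\sigma_1\cdots\sigma_t=\sigma_{i+1}\cdots\sigma_{s-1}$.
Then $\sigma$ and $\ts$ have period $i$ and the same first $i$ letters, so
they are equal, which is false. In the second case, the prefixes and the
suffixes of length $t$ of both $\sigma$ and $\ts$ are palindromes. So $D$ is
invariant under $j\mapsto t+1-j$ and under $j\mapsto s+i-j$, hence under
$j\mapsto j+2i$. This is impossible.

\medskip\noindent\emph{Step 3: the case $\tw_{2i+1}\ne o$.}
The prefixes of length $2i+1$ of $w$ and $\tw$ now have different contents,
so both sides of (\ref{cut}) vanish for $m=2i+1$. Hence $v=\tw_{\le2t+1}$ is
null, and $w=qo\tilde v$. If $v$ were of type (a), $w$ would be split. So $v$
is a palindrome which is not of type (a), and $t$ is odd and at least $3$. If
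$\pi$ were a power of a letter, $\pi(v)=\pi_{\le t}$ would equal its mirror
image $\sigma(v)$, and $v$ would be of type (a). Therefore $s$ is even.
\emph{This completes the proof of Theorem~\ref{support} for
$n\equiv2\pmod4$.} Moreover $i=s-1-t$ is even, so $i\ge2$.

As $v$ begins with $ae_1$, the word $w=qov$ begins with $U=qoae_1$, and $\tw$
begins with $qao$. The word $U$ is not of type (a). It is not a palindrome
either, since its third letters from the left and from the right are $a$ and
$o$. So $U$ is not null. The word $\tw_{\le2t-1}$ has length $\equiv1\pmod4$,
and it is not of type (a) because $v$ ends with $a$ and is not of that type.
So it is not null. By (\ref{cut}) with $m=2i+3$, the word $V=\tw_{\le2i+3}$
is not null, and $U\equiv cV$ for some number $c$. Comparing contents,
$V=qaoe_1$. Thus $b=e_1$ is different from $a$, since $V$ is not of type (a).

From the definition of $\Theta_o$,
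\[
(c-1)\,\Theta_o(V)=\Theta_o(U)-\Theta_o(V)
=(-1)^i(\pi_i\cdots\pi_1)\sh\pi_1\ne0 .
\]
Now $\Theta_o(V)$ is zero if $o\ne b$, and is a single word up to sign if
$o=b$. So $o=b$, and the ordinary shuffle $(\pi_i\cdots\pi_1)\sh\pi_1$
involves only one word. This forces $\pi_1=\cdots=\pi_i$, that is,
$q=(ab)^i$.

\medskip\noindent\emph{Step 4: the remaining configuration.}
We now know that $\tw$ begins with $(ab)^{i+1}b$. Its prefix $v$ has odd
length, ends with $a$ and is not of type (a), so $|v|\ge2i+5$. Hence
$w=(ab)^ibv$ begins with $(ab)^i(ba)^{i+1}bb$. Put $k=2i+1$ and $z=\{a,b\}$.
Then $\pi$ is a palindrome of even length beginning with $z^k\{b,b\}$, so
$s\ge2k+2$.

If $h$ is odd and $h\le s-k-1$, the word $\pi_{\le s-h}$ has odd length and
is not a power of a letter, so it is not null. Applying the map $\pi$ to the
second factors in (\ref{cut}), with $m=2h$, we get
\begin{equation}\label{even}
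w_{\le2h}\equiv\tw_{\le2h}\qquad(h\text{ odd},\ h\le s-k-1).
\end{equation}
For $h=k$, the left side $(ab)^i(ba)^{i+1}$ is null, of type (c). So
$\tw_{\le2k}$ is null, and it is split because $2k\equiv2\pmod4$. It is a
product of factors $ab$ and $ba$, and begins with $(ab)^{i+1}ba$. It must
therefore be $(ab)^{i+1}(ba)^i$. It follows that $v$ begins with
$(ab)^{i+1}bab$. Put
\[
X=(ab)^i(ba)^{i+1}bba,\qquad Y=(ab)^{i+1}(ba)^ibba .
\]
Then $w$ begins with $Xb$. Thus $\pi_{k+2}=z\ne\pi_{k+1}$, which excludes
$s=2k+2$, and (\ref{even}) applies to $h=k+2$. It gives
$Xb\equiv\tw_{\le2k+4}$, and the latter word either equals $Yb$ or ends with
$a$. Taking in $\Delta_1$ the terms whose first factor is $\ov b$, we obtain
$X\equiv Y$ or $X\equiv0$. But $X$ has length $4i+5$ and is not of type (a),
so it is not null, and
\[
\Theta_b(X)-\Theta_b(Y)
=\Bigl(\sum_{j=i}^k-\sum_{j=i+1}^k\Bigr)(-1)^j\,z^j\sh z^{k+1-j}
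=(-1)^i\binom{k+1}{i}z^{k+1}\ne0 .
\]
This contradiction proves Theorem~\ref{support}.\qed

\subsection{Applications to iterated integrals}

Over an alphabet of even letters, (DT) and Proposition~\ref{order} give, for
a word $v$ of length~$r$,
\begin{equation}\label{evenorder}
d(v)=\begin{cases}
1&\text{if $v$ is a power of a letter},\\
r-1&\text{if $v$ is any other palindrome of even length},\\
r&\text{otherwise}.
\end{cases}
\end{equation}
Together with (\ref{halve}), this is part (i) of Theorem~\ref{T3}.

For part (ii), by Theorem~\ref{support} it suffices to show that a null word
$w$ which is not alternating has a non-null factor of length $n-1$. For even
$n$, this is ($*$). For odd $n$, $w$ is a palindrome and $n\equiv3\pmod4$. If
$w_{\le n-1}$ were null, it would be of the form $(ab)^i(ba)^j$. If $ij=0$,
the palindrome $w$ would have period $2$. If $ij\ne0$, it would begin with
$ab$ and end with $aa$, so that $a=b$. In both cases $w$ would be
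alternating. This proves Theorem~\ref{T3}.

{\footnotesize
\begin{example}
Let $a,b,c$ be distinct letters of width $1$. The pattern $(ab)^m$ of
\cite{LT} has order $2$. The patterns $(abc)^m$ and $(aabb)^m$ have orders
$3m$ and $4m$, so their integrals admit no reduction at all, and $(abba)^m$
has order $4m-1$. The split word $abbaba$ is neither alternating nor a
palindrome, yet its sixfold integral reduces to integrals of dimension at
most $5$.
\end{example}}

Permanents are covered by the same method. One replaces the $\eta_i$ by
commuting variables of square zero and treats every letter as even. The proof
of Proposition~\ref{order} is unchanged, and the order is given by
(\ref{evenorder}) whatever the widths. So the hyperhafnian formula of
\cite{LT} corresponds to the only patterns for which more than one
integration can be saved.

For determinants with widths of both parities, Theorem~\ref{T2} gives all the
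words of order at most $n/2$, but we do not have a list of the null words
comparable to Theorem~\ref{support}. The order of any given word can still be
computed by linear algebra. By Proposition~\ref{order}, it is the nilpotency
class of the Lie superalgebra generated by the matrices
$\sum_{i:\,w_i=a}E_{i-1,i}$, $a\in A$, of size $n+1$, each having the parity
of its letter.

\end{document}
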